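\documentclass[prd,twocolumn,aps,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tc}{T_\text{c}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Critical Temperature of the Two-Component Coulomb Quantum Bose Gas\\ From Its Asymptotically Exact Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose gas of positive and negative Coulomb charges has been proposed as an effective model of QCD magnetic monopoles. Simulations with up to 64 particles suggested that its condensation temperature $\Tc$ rises slightly with the coupling $\alpha$ and then falls. We determine $\Tc(\alpha)$ analytically, with proofs, for point-like charges at large particle number $N$, and for charges with a small repulsive core in the thermodynamic limit. In both cases $\Tc$ exceeds the Einstein temperature and grows without bound. For point-like charges the transition is first order, the initial rise is proportional to $\alpha^{5/4}N^{1/4}$, and at fixed coupling $\Tc\simeq\frac53A\alpha^2N^{2/5}/\ln N$, where $A$ is Dyson's constant. With a core, $\Tc$ is the temperature at which the ideal-gas chemical potential equals the ground-state energy per particle. Long permutation cycles appear exactly at $\Tc$, although the exponential suppression of cycles in the normal phase does not vanish there.
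\end{abstract}

\maketitle

\section{Introduction}

In the dual superconductor picture of 't Hooft and Mandelstam \cite{dual}, confinement results from the Bose-Einstein condensation (BEC) of magnetic monopoles. Liao and Shuryak \cite{LiaoS} described the monopoles above the transition as a Coulomb plasma. Their condensation was later located on the lattice \cite{DDS} through the statistics of permutation cycles \cite{CS}.

Ramamurti and Shuryak \cite{RS} turned this picture into a quantum model and computed its critical temperature by path-integral Monte Carlo. For one component, and for two components with a repulsive core, they found that $\Tc$ rises 5--10\% above the Einstein value $T_0$ and then drops. For two point-like components they also found a branch near $T_0/2$, which they attributed to neutral pairs.

The one-component gas has since been simulated to high accuracy, and its $\Tc$ stays close to $T_0$ over a wide range of couplings \cite{Zhang}. For dilute repulsive gases there are rigorous upper bounds on $\Tc$ \cite{SU,Nam}, but these do not apply when opposite charges attract.

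For two point-like components, the sharp results concern the ground state. Dyson \cite{Dyson67} found that it collapses, with a binding energy of order at least $N^{7/5}$. Conlon, Lieb, and Yau \cite{CLY} confirmed the exponent, and Lieb and Solovej \cite{LS,Sol} obtained the constant. A core restores stability \cite{FR}. We know of no determination of $\Tc$ for two components beyond the simulations of \cite{RS}.

In this paper we obtain the free energy of the two-component gas, and from it the curve $\Tc(\alpha)$, for large systems of point-like or nearly point-like charges. Condensation turns out to be the formation of dense bound matter out of an almost ideal vapor. The strategy of proving that a Coulomb system is ideal below a binding threshold goes back to Fefferman \cite{Feff} and to Graf and Schenker \cite{GS}. A similar competition between a droplet and its vapor occurs in classical systems \cite{BCK}. Here the vapor may be quantum degenerate, and we follow the system into the condensed phase.

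Sec.~\ref{model} defines the model, and Sec.~\ref{results} contains the results. Their bearing on monopoles is discussed in Sec.~\ref{mono}. The proofs are in the appendices.

\section{Model and Methodology}\label{model}

\subsection{The Two-Component Gas}

We set $\hbar$, $k_B$, and the particle mass to 1. The Hamiltonian is $H=K+U+\alpha V$, with
\begin{equation}
K=-\frac12\sum_i\Delta_i,\quad U=\sum_{i<j}\frac{a^8}{r_{ij}^{10}},\quad V=\sum_{i<j}\frac{q_iq_j}{r_{ij}}.
\end{equation}
The core of \cite{RS} has $a=5^{-5/4}$, and $a=0$ describes point-like charges.

The $N$ bosons occupy a cube $\Lambda$ of volume $N/2n$, where the density $n$ of each species is fixed. Two conventions differ from \cite{RS}: the cube has Dirichlet walls, and the charges $q_i=\pm1$ are summed over at fixed $N$, as in \cite{LS}. We write $F=-T\ln Z$ and $\lambda=(2\pi/T)^{1/2}$. The Einstein temperature is $T_0=2\pi(n/\zeta)^{2/3}$, with $\zeta\equiv\zeta(3/2)$.

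An ideal gas containing a fraction $u$ of the particles has free energy $Nf(u)$, where
\begin{equation}\label{f}
f(u)=T\sup_{0<z\le1}\Big[u\ln z-\frac{\Li_{5/2}(z)}{n\lambda^3}\Big].
\end{equation}
Then $f'(u)=-T\hat\mu(u,T)$. Here $\hat\mu$ solves $\Li_{3/2}(e^{-\hat\mu})=un\lambda^3$ if $un\lambda^3<\zeta$, and vanishes otherwise.

\subsection{Binding Energy}

Let $-e(m)$ be the ground-state energy of $m$ particles in infinite space, minimized over their charges. It is the same for bosons and for distinguishable particles. For $a=0$, Dyson's formula \cite{LS,Sol} states that
\begin{equation}\label{dyson}
e(m)=(A+o(1))\,\alpha^2m^{7/5}\qquad(m\to\infty).
\end{equation}
The constant $A>0$ is given by
\begin{equation}
-A=\inf_{\phi\ge0,\ \int\phi^2\le1}\int\Big(\tfrac12|\nabla\phi|^2-I_0\phi^{5/2}\Big),
\end{equation}
with $I_0=2^{3/2}\Gamma(3/4)/[5\pi^{1/4}\Gamma(5/4)]$. In particular, $e(m)\le C\alpha^2m^{7/5}$ for all $m$ and all $a\ge0$. Throughout, $c$ and $C$ denote positive constants.

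Define the binding energy per particle $\ep$ and an exponent $\gamma$ by
\begin{equation}
\begin{aligned}
\ep&=A\alpha^2N^{2/5},&\gamma&=7/5&&\text{(point-like)},\\
\ep&=\sup_m e(m)/m,&\gamma&=1&&\text{(with core)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem}
For $a\ge0$, multiplying $\alpha$ by $p\ge1$ multiplies $e(m)$ by at most $p^2$. For $a>0$, $\ep$ is a convex, nondecreasing function of $\alpha$, and
\begin{equation}\label{epsbounds}
c\,\alpha^{5/3}a^{-1/3}\le\ep\le C\alpha^{10/9}a^{-8/9}.
\end{equation}
The lower bound holds when $a\alpha$ is sufficiently small.
\end{lemma}

These rough bounds, proved in Appendix~\ref{appA}, are all we need to know about the ground state with a core.

\subsection{The Two Regimes}

For point-like charges we let $N\to\infty$. With a core we first take the thermodynamic limit $N\to\infty$, and then let $a\to0$. In that case $o(1)$ denotes a quantity whose modulus has a $\limsup$ over $N$ that vanishes as $a\to0$. We consider two regimes.

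\emph{Regime I.} The temperature and $\ep>0$ are fixed. Thus $\alpha\propto N^{-1/5}$ for point-like charges, and $\alpha\le Ca^{1/5}$ with a core.

\emph{Regime II.} The coupling $\alpha>0$ is fixed, so that $\ep\to\infty$. The temperature is $T=\tau\ep/\ln\ep$ with $\tau>0$ fixed.

\section{Analytical Results}\label{results}

\subsection{Free Energy}

\begin{theorem}\label{thm1}
In both regimes, with or without the core,
\begin{gather}
\frac FN=\min_{0\le y\le1}\Phi(y)+o(\ep),\\
\Phi(y)=f(1-y)-\ep y^\gamma.
\end{gather}
\end{theorem}

The variable $y$ is the fraction of particles in the dense phase. The proof is in Appendices~\ref{appB} and \ref{appC}.

\subsection{Critical Temperature}

Since $f'=-T\hat\mu$, the sign of $\Phi(y)-\Phi(0)$ is governed by
\begin{equation}\label{epsc}
\ep_\text{c}(T)=T\inf_{0<y\le1}y^{-\gamma}\int_{1-y}^1\hat\mu(u,T)\,\dd u.
\end{equation}
If $\ep<\ep_\text{c}$, the only minimizer of $\Phi$ is $y=0$. If $\ep>\ep_\text{c}$, its smallest minimizer $y_*$ is positive.

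The function $\ep_\text{c}$ vanishes for $T\le T_0$. Above $T_0$ it is continuous and, like $T\hat\mu$, strictly increasing. The critical temperature is therefore the unique solution of
\begin{equation}\label{main}
\ep_\text{c}(\Tc)=\ep.
\end{equation}
\emph{It exceeds $T_0$ and increases with the coupling.}

At high temperature, $\ep_\text{c}$ lies between $T\hat\mu(1,T)$ and $-f(1)$, both asymptotic to $\frac32T\ln T$. Hence
\begin{equation}\label{large}
\Tc\simeq\frac{2\ep}{3\ln\ep}\qquad(\ep\to\infty).
\end{equation}
Regime II gives the same law directly. There, uniformly in $y$,
\begin{equation}\label{PhiII}
\Phi(y)/\ep\to-y^\gamma-\tfrac32\tau(1-y).
\end{equation}
The minimizer is $y_*=1$ for $\tau<2/3$ and $y=0$ for $\tau>2/3$. In this regime, $T\lessgtr\Tc$ will mean $\tau\lessgtr2/3$.

\subsubsection{Point-like charges}

For $\gamma=7/5$ and $T>T_0$, the ratio in Eq.~(\ref{epsc}) diverges as $y\to0$. Its minimum is thus attained at a positive $y$. The dense fraction and the entropy jump at $\Tc$, so the transition is first order.

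To find the initial rise, put $\vartheta=T/T_0-1$ and use $\Li_{3/2}(e^{-s})=\zeta-2\sqrt{\pi s}+O(s)$. For small $v$ and $\vartheta$,
\begin{equation}
\hat\mu(1-v,T)\simeq\frac{\zeta^2}{4\pi}\Big(v+\frac{3\vartheta}2\Big)^2.
\end{equation}
Also $\hat\mu\ge c(v+\vartheta)^2$ for all $v$, so the optimal $y$ is of order $\vartheta$. With $y=3\vartheta w/2$,
\begin{equation}
\frac{\ep_\text{c}}{T_0}\simeq\frac{\zeta^2}{12\pi}\Big(\frac{3\vartheta}2\Big)^{8/5}\min_{w>0}\frac{w^2+3w+3}{w^{2/5}}.
\end{equation}
The minimum is at $w=(\sqrt{273}-9)/16$. The small-$\ep$ end of the curve (\ref{main}) is therefore
\begin{equation}\label{rise}
\frac{\Tc-T_0}{T_0}\simeq0.616\,\Big(\frac A{T_0}\Big)^{5/8}\alpha^{5/4}N^{1/4}.
\end{equation}
At any fixed coupling, Eq.~(\ref{large}) gives
\begin{equation}\label{fixed}
\Tc\simeq\frac53\,\frac{A\alpha^2N^{2/5}}{\ln N}.
\end{equation}

\subsubsection{Charges with a core}

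For $\gamma=1$, the infimum in Eq.~(\ref{epsc}) is approached as $y\to0$. Eq.~(\ref{main}) becomes
\begin{equation}\label{core}
\Li_{3/2}\big(e^{-\ep/\Tc}\big)=n\,(2\pi/\Tc)^{3/2}.
\end{equation}
Below $\Tc$ the dense fraction is $y_*=1-\Li_{3/2}(e^{-\ep/T})/n\lambda^3$. For small $\ep$,
\begin{equation}
\frac{\Tc-T_0}{T_0}\simeq\frac{4\sqrt\pi}{3\zeta}\Big(\frac\ep{T_0}\Big)^{1/2}.
\end{equation}
At fixed coupling, Eqs.~(\ref{epsbounds}) and (\ref{large}) show that $\Tc$ diverges as the core shrinks, at least as fast as $a^{-1/3}/\ln(1/a)$.

\subsection{Permutation Cycles and Condensate}

Let $\rho_k$ be the mean density of $k$-cycles of either charge. We use the standard criterion \cite{Suto} that long cycles are present when the cycles of fixed length fail to account for all the particles.

\begin{theorem}\label{thm2}
The following hold with or without the core.

(a) Let $T>\Tc$. In regime I,
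\begin{equation}\label{rhok}
\rho_k\to\frac{2e^{-\hat\mu k}}{\lambda^3k^{5/2}},\qquad\hat\mu=\hat\mu(1,T),
\end{equation}
and these limits satisfy $\sum_kk\rho_k=2n$. In regime II, the mean fraction of particles in 1-cycles tends to 1.

(b) Let $T<\Tc$. For every fixed $k_0$, the mean fraction of particles in cycles longer than $k_0$ is at least $y_*-o(1)$.
\end{theorem}

For point-like charges there is also a condensate in the sense of occupation numbers. The droplet may sit anywhere, so we look for it in localized orbitals. Divide space into cubes $Q$ of side $s\ep^{-1/2}$. Let $n^0_Q$ count the particles in the constant orbital of $Q$.

\begin{theorem}\label{thm3}
Let $a=0$. If $T<\Tc$, there is an $s>0$ for which $\liminf N^{-1}\av{\max_Qn_Q^0}>0$. If $T>\Tc$, this quantity tends to zero for every $s$.
\end{theorem}

These theorems are proved in Appendices~\ref{appD} and \ref{appE}.

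\section{Consequences for the Effective Model of Monopoles}\label{mono}

First, the branch near $T_0/2$ reported in \cite{RS} is not an equilibrium property of large point-like systems. By Eq.~(\ref{fixed}), their $\Tc$ diverges with $N$ at every coupling. We also note that the primitive action used in \cite{RS} gives an opposite pair the weight $\exp(\alpha\Delta\tau/r)$ on each time slice. This is not integrable at $r=0$, which may explain the trapped pairs seen there.

Second, the criterion of \cite{CS,DDS,RS} places $\Tc$ where the suppression exponent $\hat\mu$ extrapolates to zero. By Eq.~(\ref{rhok}), in regime I this procedure returns $T_0$ at every coupling. The actual transition occurs earlier, while $\hat\mu$ is still positive. With a core, $\hat\mu=\ep/\Tc$ at the transition.

Third, $\Tc$ depends on the core and has no finite limit when the core is removed. A monopole mass inferred from Einstein's formula therefore rests on an assumption about the core. The fit in \cite{RS} has $a\alpha\approx0.56$. This lies outside our asymptotic range, and we make no claim about $\Tc$ at those parameters.

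\section{Conclusions and Outlook}

We have derived the free energy and the critical temperature of the two-component Coulomb Bose gas, for point-like charges and for a small core. The curve $\Tc(\alpha)$, given by Eq.~(\ref{main}), rises without bound. It marks the onset of long permutation cycles and, for point-like charges, of a macroscopically occupied orbital. In these limits the two-component gas does not behave like the one-component gas.

Our results do not cover one component, or cores with $a\alpha\gtrsim1$. With a core, we have shown that the transition becomes sharp as $a\to0$. A singularity or off-diagonal long-range order at fixed $a>0$ remains to be proved.

\appendix

\section{Proof of Lemma \ref{lem}}\label{appA}

Let $d_i$ be the distance from particle $i$ to its nearest neighbor. For any real, continuous, positive-definite function $w$,
\begin{equation}\label{ons}
\sum_{i<j}\frac{q_iq_j\,w(x_i-x_j)}{r_{ij}}\ge-w(0)\sum_i\frac1{d_i}.
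\end{equation}
This is Onsager's argument \cite{Ons}. By Bochner's theorem it suffices to take $w=\cos(p\cdot x)$. Spread the complex charge $q_ie^{ip\cdot x_i}$ over a sphere of radius $d_i/2$. The spheres do not overlap, so the pair energies are unchanged. Adding the self-energies $1/d_i$ gives a nonnegative total.

Taking $w=1$ gives $H\ge\sum_i(\frac12a^8d_i^{-10}-\alpha/d_i)$. Minimizing each term yields the upper bound in Eq.~(\ref{epsbounds}).

A dilation maps $H(p\alpha,a)$ to $p^2H(\alpha,pa)\ge p^2H(\alpha,a)$, which proves the first claim. As a supremum of affine functions, $\ep$ is convex in $\alpha$. It is nonnegative and vanishes at $\alpha=0$, so it is nondecreasing.

\emph{Trial state.} For the lower bound, scale $\alpha$ to 1 and use a simple version of Dyson's paired state \cite{Dyson67}. Write the fields of the two species as $(\mathsf A\pm\mathsf B)/\sqrt2$. The charge density is then $\mathsf A^\dagger\mathsf B+\mathsf B^\dagger\mathsf A$.

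Put $\mathsf A$ in a coherent state with real amplitude $\phi$. We take $\phi^2=\rho$ on a cube of side $R$, with $\phi$ falling to zero over a further distance $R$. Divide this cube into $(R/r)^3$ cubes of side $r$, each containing a rescaled copy of one real, normalized bump function. Squeeze each corresponding mode $b$ of $\mathsf B$ so that $\av{(b+b^\dagger)^2}=1/2$. Call the resulting state $\Psi$.

The normal-ordered Coulomb energy of $\Psi$ is $-c\rho r^2$ per bump. Hence
\begin{equation}
\av{K+V}\le C\rho R+CR^3r^{-5}-c\rho R^3r^{-1}.
\end{equation}
Choose $\rho=C_1r^{-4}$ and $R^2\simeq C_2r$, with $C_1,C_2$ large and $r$ small. Then $\av{K+V}\le-cr^{-7/2}$. The particle number $\hat m$ obeys $\av{\hat m^4}\le Cr^{-10}$. The pair density is at most $C\rho^2$, on a region of volume $CR^3$, and $\rho^2R^3\le Cr^{-13/2}$.

\emph{Adding the core.} Let $\chi_1^2+\chi_2^2=1$ be a smooth partition in the variable $d=\min_id_i$, with $\chi_1=0$ for $d<a$ and $\chi_1=1$ for $d>2a$. The probability that $d<2a$ is at most $Ca^3r^{-13/2}$.

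Apply the IMS localization formula to $K+V$. The gradient term and the core energy of $\chi_1\Psi$ are each at most $Car^{-13/2}$. On $\chi_2\Psi$ we use $K+V\ge-C\hat m^{7/5}$ and the Schwarz inequality. Thus
\begin{multline}
\av{\chi_1\Psi,H\chi_1\Psi}\le-cr^{-7/2}+Car^{-13/2}\\
+C(a^3r^{-13/2})^{1/2}r^{-7/2}.
\end{multline}
Fix $r$ by $a=c'r^3$ with $c'$ small. For small $a$, the right side is then at most $-\frac c2r^{-7/2}$. The left side is at least $-\ep\av{\hat m}\ge-C\ep r^{-5/2}$. Therefore $\ep\ge c/r\ge ca^{-1/3}$, and restoring $\alpha$ completes the proof.

\section{Localization of the Energy}\label{appB}

\subsection{Units and Scales}

In regime II we measure energies in units of $\ep$ and lengths in units of $\ep^{-1/2}$. This replaces $(\alpha,a,T)$ by $(\alpha\ep^{-1/2},a\ep^{1/2},\tau/\ln\ep)$. The symbol $\ln\ep$ will always refer to the original $\ep$.

Set $\cN=N$ for point-like charges, and $\cN=1/a$, in the new units, with a core. By Lemma~\ref{lem}, $\cN\to\infty$ and the original $\ep$ is at most $\cN^2$. In both regimes $\ep$ is now a constant, and
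\begin{equation}
T\le C,\quad\alpha\le C\cN^{-1/5},\quad c\le|\Lambda|/N\le C\cN^3.
\end{equation}
We use the scales
\begin{equation}
\ell=\cN^{1/10},\quad\eta=\cN^{-1/20},\quad M=\cN^{1/2}.
\end{equation}

\subsection{Nearest Neighbors}

For $m$ particles, with $m\le N$ in the point-like case,
\begin{equation}\label{nn}
\sum_i1/d_i\le C\cN^{1/3}(m+K+U).
\end{equation}
To prove this, put $b=\cN^{-1/3}$. Terms with $d_i\ge b$ contribute at most $m/b$. For the others, fix all particles except $i$.

If $a=0$, the function $\mathbf 1(d_i<b)/d_i$ of $x_i$ has $L^{3/2}$ norm at most $CN^{2/3}b$. By Sobolev's inequality it is bounded by $CN^{1/3}(-\Delta_i)$.

If $a>0$, terms with $d_i<a$ obey $1/d_i\le a\cdot a^8d_i^{-10}$, and so sum to at most $2aU$. For $a<d_i<b$ we follow Dyson \cite{Dyson57} and integrate along rays in the Voronoi cell of each fixed particle. For $a/2<s<a<r$,
\begin{equation}
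|\psi(r)|^2\le2|\psi(s)|^2+\frac2s\int_s^r|\psi'(u)|^2u^2\,\dd u.
\end{equation}
Averaging over $s$ gives
\begin{equation}
|\psi(r)|^2\le\frac Ca\int_0^r\Big(|\psi'|^2+\frac{a^8}{u^{10}}|\psi|^2\Big)u^2\,\dd u.
\end{equation}
Multiply by $r\,\dd r$, integrate over the part of the ray with $a<r<b$, and sum over rays and particles. The result is the bound $C(b^2/a)(K+U)$. Since $b^2/a=\cN^{1/3}$, Eq.~(\ref{nn}) follows.

\subsection{Decoupling of Cells}

Cut each cube of a lattice of spacing $\ell$ into 24 congruent tetrahedra, called $D_j$. Translate and rotate this tiling at random. Let $\omega(x-y)$ be the probability that $x$ and $y$ lie in the same tetrahedron. Graf and Schenker \cite{GS} proved that
\begin{equation}\label{gs}
V\ge\sum_{i<j}\frac{q_iq_j\,\omega(x_i-x_j)}{r_{ij}}-\frac{Cm}\ell.
\end{equation}
The function $\omega$ is positive definite, with $\omega(0)=1$ and $\omega(x)\ge1-C|x|/\ell$.

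Let $\xi$ be a smooth, real, radial bump of radius $\eta$ with $\int\xi^2=1$. Set $\theta_j^2=\mathbf 1_{D_j}*\xi^2$, so that $\sum_j\theta_j^2=1$. The \emph{cell} $\Omega_j$ is the $\eta$-neighborhood of $D_j$.

By the Schwarz inequality, $\sum_j|\nabla\theta_j|^2\le C/\eta^2$. This sum vanishes farther than $\eta$ from the faces, so its average over tilings is at most $C/\eta\ell$.

The average of $\sum_j\theta_j^2(x)\theta_j^2(y)$ is $\omega_\eta(x-y)$, where $\omega_\eta=\omega*\xi^2*\xi^2$. The Fourier transform of $\xi^2$ is real and bounded by 1. Hence $w=\omega-\omega_\eta$ is positive definite, with $w(0)\le C\eta/\ell$. By Eqs.~(\ref{ons}) and (\ref{nn}), replacing $\omega$ by $\omega_\eta$ in the bound for $\alpha V$ costs at most
\begin{equation}\label{cost}
C\alpha\frac\eta\ell\,\cN^{1/3}(m+K+U)\le C\cN^{-1/60}(m+K+U).
\end{equation}

We now localize states as in \cite{GS,HLS}. The isometry $\psi\mapsto(\theta_j\psi)_j$ carries an $m$-particle state $\Gamma$ to a state $\tilde\Gamma$ on the product of the Fock spaces of the cells. The two states have the same entropy $S$. In $\tilde\Gamma$, the cell occupations $m_j$ are distributed as if each particle at $x$ independently chose cell $j$ with probability $\theta_j^2(x)$.

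Fix a small $t>0$, and use $t(K+U)$ to absorb the operators in Eq.~(\ref{cost}). Apply the IMS formula, and drop the core repulsion between different cells. This gives
\begin{gather}
\Tr\Gamma H\ge\overline{\Tr\tilde\Gamma\textstyle\sum_jh_j}-o(1)\,m,\label{loc}\\
h_j=(1-t)(K_j+U_j)+\alpha V_j.
\end{gather}
The bar denotes the average over tilings, and $K_j$ has Dirichlet conditions on $\Omega_j$. In what follows, $t\to0$ is always the last limit taken.

\section{Proof of Theorem \ref{thm1}}\label{appC}

\subsection{Lower Bound}

For later use, we give the particles $g\le C\cN^{1/10}$ internal states that do not affect the energy. Let $f_g$ be Eq.~(\ref{f}) with $\Li_{5/2}$ multiplied by $g$.

Call a cell \emph{dense} if $m_j>M$. Let $N_\text{d}$ be the total number of particles in dense cells. In a cell that is not dense, Dyson's bound on $tK_j+\alpha V_j$ gives
\begin{equation}
h_j\ge(1-2t)K_j-Ct^{-1}\alpha^2M^{2/5}m_j,
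\end{equation}
and $\alpha^2M^{2/5}\to0$. In a dense cell, Lemma~\ref{lem} gives
\begin{equation}
h_j\ge tK_j-(1-2t)^{-1}e(m_j).
\end{equation}
By Eq.~(\ref{dyson}) if $a=0$, and by the definition of $\ep$ if $a>0$,
\begin{equation}
\sum_{\text{dense}}e(m_j)\le(1+o(1))\,\ep N(N_\text{d}/N)^\gamma.
\end{equation}

Let $\hat K$ be the sum of the kinetic terms just retained. Let $Z_l$ be the trace of $e^{-\hat K/T}$ over $N$-particle states with $N_\text{d}=l$. The Gibbs variational principle for $\hat K+T\ln Z_{N_\text{d}}$ gives
\begin{equation}
\Tr\tilde\Gamma\hat K-TS\ge-T\av{\ln Z_{N_\text{d}}}-T\ln(N+1).
\end{equation}

To bound $Z_l$, define $\Xi_j(z,\kappa)=\Tr z^{m_j}e^{-\kappa K_j/T}$ for $z\le1$. The Dirichlet heat kernel is bounded by the free one, so
\begin{equation}\label{heat}
0\le\ln\Xi_j(z,\kappa)\le2g|\Omega_j|\,\kappa^{-3/2}\lambda^{-3}\Li_{5/2}(z).
\end{equation}
Give the particles in dense cells the fugacity $e^{-\sigma}$, with $\sigma=\cN^{-1/20}$, and the others the fugacity $z$. Then
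\begin{equation}
Z_l\le z^{l-N}e^{\sigma l}\prod_j\big[\Xi_j(z,1-2t)+e^{-\sigma M}\Xi_j(1,t)\big].
\end{equation}
The product runs over the cells meeting $\Lambda$. There are at most $CN\cN^3$ of them, with total volume $(1+o(1))|\Lambda|$.

We have $\sigma M=\cN^{9/20}$, whereas $\ln\Xi_j(1,t)\le Ct^{-3/2}\cN^{2/5}$. The second terms in the brackets therefore add only $o(N)$ to $\ln Z_l$.

Choose $z$ to be optimal for $f_g(1-l/N)$. For this choice $g\Li_{5/2}(z)\le g\Li_{3/2}(z)\le n\lambda^3$, and hence
\begin{equation}
-T\ln Z_l\ge Nf_g(1-l/N)-CtN-o(N).
\end{equation}

By Lemma~\ref{lem}, the same argument applies at coupling $p\alpha$, for fixed $p\ge1$, with $\ep$ replaced by $p^2\ep$. Inserting the Gibbs state in Eq.~(\ref{loc}), we conclude that
\begin{equation}\label{lower}
\frac{F(p\alpha,g)}N\ge\overline{\av{f_g(1-Y)-p^2\ep Y^\gamma}}-o(1),
\end{equation}
where $Y=N_\text{d}/N$. The case $p=g=1$ is the required lower bound.

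\subsection{Upper Bound}

\emph{A compact cluster.} Fix $y>0$. Take $m=\lfloor yN\rfloor$ if $a=0$. If $a>0$, take any $m$ with $e(m)/m\ge\ep-o(1)$. In both cases $e(m)/m=\ep y^{\gamma-1}+o(1)$.

At coupling $(1-t)\alpha$, the binding energy is at least $(1-t)^2e(m)$. Apply Eq.~(\ref{loc}) to an approximate ground state at this coupling, for which $h_j=(1-t)H_j$. Since $\sum_jm_j=m$, some cell supports a state of $m'\le m$ particles with
\begin{equation}\label{cluster}
\av H/m'\le-(1-t)\ep y^{\gamma-1}+o(1).
\end{equation}
Dyson's bound forces $m'\ge c\cN$. If $a=0$, Eq.~(\ref{dyson}) further gives $m'\ge(1-Ct)yN$.

Place $\lfloor yN/m'\rfloor$ copies of this cluster on a lattice of spacing $\ell^2$. For $a=0$ this is a single copy. They contain at least $(1-Ct)yN$ particles, and occupy a volume $CN\ell^6/\cN=o(N)$.

For $a>0$, Lemma~\ref{lem} gives $H\ge\frac12(K+U)-2\ep m'$. The internal core energy of a cluster is thus at most $Cm'$. Its repulsion from all other clusters is smaller by a factor $C\ell^{-10}$, and so is negligible.

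\emph{The vapor in regime I.} By continuity of $\Phi$ we may take $y<1$. Choose $u$ slightly larger than $1-y$, choose $\delta>0$, and then take $t$ small. There is a fixed cube carrying a state of density $2nu$ whose ideal free energy per particle is at most $f(u)/u+\delta$.

We may take this state to have finite rank, with eigenfunctions vanishing near the walls and near all points $x_i=x_j$. Such functions are dense in $H^1_0$ in three dimensions. The interaction energy of this fixed state vanishes as $\alpha,a\to0$.

Put the remaining particles in copies of this cube, at distance at least 1 from the clusters. A bounded remainder goes into one extra cube. The copies fit because $u>1-y$. The core repulsion involving different cubes, or a cube and a cluster, is $O(a^8)$ per particle.

Finally, as in \cite{LS}, average independently over charge conjugation of each cluster and each cube. This cancels all Coulomb interactions between them and does not decrease the entropy. Letting $t,\delta\to0$ and $u\to1-y$ gives $F/N\le\Phi(y)+o(1)$.

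\emph{The vapor in regime II.} By Eq.~(\ref{PhiII}), only $y=0$ and $y=1$ are needed. Put each particle not in a cluster into its own cube of volume $c|\Lambda|/N$, in its one-particle Gibbs state, keeping the cubes separated. Its free energy is $T\ln(n\lambda^3)+O(T)\to-\frac32\tau$. The interactions are handled as before. This proves Theorem~\ref{thm1}.

\subsection{The Dense Fraction}

Compare the upper bound with Eq.~(\ref{lower}) at $p=g=1$. We obtain
\begin{equation}\label{conc}
\overline{\av{\Phi(Y)}}\le\min\Phi+o(1).
\end{equation}
Thus $Y\to0$ in probability above $\Tc$. Below $\Tc$, for each $\delta>0$, we have $Y\ge y_*-\delta$ with probability $1-o(1)$.

There are at most $N/M$ dense cells. So below $\Tc$, with probability $1-o(1)$, \emph{some union of at most $CN\cN^{-1/5}$ unit lattice cubes contains at least $(y_*-\delta)N$ particles.}

\section{Proof of Theorem \ref{thm2}}\label{appD}

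The Feynman-Kac formula writes $Z$ as an integral over Brownian loops. Its weight is the ideal-gas measure multiplied by $\exp[-\int_0^{1/T}(U+\alpha V)]$. Let $Z_0(B)$ be the ideal-gas measure of an event $B$. Since $U\ge0$, H\"older's inequality gives, for $p>1$,
\begin{equation}\label{holder}
P(B)\le Z(p\alpha)^{1/p}\,Z_0(B)^{1-1/p}/Z(\alpha).
\end{equation}
Also $Z_0(B)\le z^{-N}\Xi(z)P_z(B)$, where $\Xi$ and $P_z$ refer to the grand canonical ideal gas in $\Lambda$. Under $P_z$ the loops form a Poisson process.

\emph{Regime I, $T>\Tc$.} Choose $p>1$ with $p^2\ep<\ep_\text{c}(T)$, and take $z=e^{-\hat\mu(1,T)}$. By Eq.~(\ref{lower}) and Theorem~\ref{thm1}, both $Z(p\alpha)$ and $Z(\alpha)$ are $\exp[-Nf(1)/T+o(N)]$ or, for the former, less. By Eq.~(\ref{heat}), $z^{-N}\Xi(z)\le e^{-Nf(1)/T}$. Hence
\begin{equation}
P(B)\le e^{o(N)}P_z(B)^{1-1/p}.
\end{equation}
Let $B$ be the event that the density of $k$-cycles differs from the value in Eq.~(\ref{rhok}) by more than $\delta$. The Poisson tail bound gives $P_z(B)\le e^{-cN}$, so $P(B)\to0$. The density is bounded, so its mean converges as well. The sum rule is the definition of $\hat\mu$.

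\emph{Regime I, $T<\Tc$.} Let $B$ be the following event: some union $D$ of at most $CN\cN^{-1/5}$ unit cubes contains more than $\delta N$ particles belonging to cycles of length at most $k_0$. On $B$, at least $\delta N/k_0$ loops have a particle in $D$.

Take $z=1$. For a given $D$, the number of loops with a particle in $D$ is Poisson, with mean at most $2\zeta|D|/\lambda^3$. There are at most $e^{CN}$ choices of $D$, and $\Xi(1)\le e^{CN}$. Therefore
\begin{equation}
Z_0(B)\le e^{CN}\big(Ck_0\,\delta^{-1}\cN^{-1/5}\big)^{\delta N/k_0}.
\end{equation}
For $p=2$, the other factors in Eq.~(\ref{holder}) are at most $e^{CN}$. Thus $P(B)\to0$ as $\cN\to\infty$. By the last statement of Appendix~\ref{appC}, with probability $1-o(1)$ at least $(y_*-2\delta)N$ particles lie in cycles longer than $k_0$.

\emph{Regime II, $\tau>2/3$.} Put $L=-\ln(n\lambda^3)\simeq\frac32\ln\ep$, and choose $p>1$ with $p^2<3\tau/2$. Then $\ln Z(p\alpha)\le NL(1+o(1))$ and $\ln Z(\alpha)=NL(1+o(1))$.

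Let $B$ be the event that there are at most $(1-\delta)N$ cycles. The total ideal weight of a single loop is at most $CNe^L$, so
\begin{equation}
Z_0(B)\le\sum_{j\le(1-\delta)N}\frac{(CNe^L)^j}{j!}\le e^{(1-\delta)NL+CN}.
\end{equation}
Eq.~(\ref{holder}) gives $P(B)\to0$. Outside $B$, at least $(1-2\delta)N$ particles are in 1-cycles.

\emph{Regime II, $\tau<2/3$.} Let $\mathcal C$ be the number of cycles. Giving the particles $g$ internal states multiplies the weight of each cycle by $g$, as in T\'oth's representation \cite{Toth}. By Jensen's inequality,
\begin{equation}\label{jensen}
\av{\mathcal C}\ln g\le\ln\av{g^{\mathcal C}}=\ln Z(\alpha,g)-\ln Z(\alpha,1).
\end{equation}
Take $\ln g\simeq\kappa\ln\ep$, with $0<\kappa<1/20$ and $(\frac32+\kappa)\tau<1$. Then $g\le C\cN^{1/10}$ and $f_g(u)\to-(\frac32+\kappa)\tau u$.

Eq.~(\ref{lower}) now gives $F(\alpha,g)\ge-N-o(N)$, while $F(\alpha,1)=-N+o(N)$. The right side of Eq.~(\ref{jensen}) is thus $o(N\ln\ep)$, so $\av{\mathcal C}=o(N)$. Cycles of length at most $k_0$ contain at most $k_0\mathcal C$ particles. This completes the proof.

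\section{Proof of Theorem \ref{thm3}}\label{appE}

Above $\Tc$, a cube of fixed size meets a bounded number of cells. It therefore holds at most $N_\text{d}+CM$ particles, and the claim follows from Eq.~(\ref{conc}).

Now let $T<\Tc$. The variational principle and Theorem~\ref{thm1} give
\begin{equation}\label{neg}
\alpha\av V\le F(\alpha)-F(0)\le-cN.
\end{equation}
We also have $\av K\le CN$. To see this, write
\begin{equation}
F=\tfrac14\av K+\big(\tfrac14\av K-TS\big)+\av{\tfrac12K+\alpha V}.
\end{equation}
The second term is at least $-CN$ by the ideal-gas bound (\ref{heat}), and so is the third by Eq.~(\ref{dyson}).

\emph{Decomposition in scales.} The kernel $(1-e^{-r})/r$ is positive definite and equals 1 at the origin. Moreover $e^{-r}=\int_0^\infty e^{-P^2r^2}\dd\nu(P)$, with $\dd\nu=\pi^{-1/2}P^{-2}e^{-1/4P^2}\dd P$. Hence
\begin{equation}
V\ge-\frac N2+\int V_P\,\dd\nu,\quad V_P=\sum_{i<j}\frac{q_iq_j\,e^{-P^2r_{ij}^2}}{r_{ij}}.
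\end{equation}
Define $G_P=\av{\sum_{i\ne j}e^{-P^2r_{ij}^2}}$. Hardy's inequality gives $G_P\le CN^2/P^2$ and $|\av{V_P}|\le CN^2/P$. The range $P>N^{1/2}$ thus contributes only $O(\alpha N)=o(N)$ to $\alpha\av V$.

For smaller $P$, localize the Gibbs state with $\chi_z(x)=e^{-P^2|x-z|^2}$. That is, apply the isometry $\psi\mapsto(\chi_z\psi,(1-\chi_z^2)^{1/2}\psi)$ and trace out the second component. Denote averages in the resulting state by $\av\cdot_z$. With the measure $(4/\pi)^{3/2}P^3\dd^3z$,
\begin{equation}
\begin{aligned}
\textstyle\int\av V_z&=\av{V_P},&\textstyle\int\av K_z&\le C(1+P^2)N,\\
\textstyle\int\av{\hat m}_z&\le CN,&\textstyle\int\av{\hat m^2}_z&\le CN+G_P.
\end{aligned}
\end{equation}
Optimizing Dyson's bound over the coupling gives $-\av V_z\le C\av K_z^{1/2}\av{\hat m^{7/5}}_z^{1/2}$. By H\"older's inequality,
\begin{equation}\label{VP}
-\frac{\alpha\av{V_P}}N\le C(1+P)\Big(\frac{N+G_P}{N^2}\Big)^{1/5}.
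\end{equation}
For $P\le N^{1/2}$ the right side is at most $C(1+P)^{3/5}$, which is integrable against $\nu$.

\emph{Concentration.} Let $N_{\max}$ be the largest number of particles in a lattice cube of side $\ep^{-1/2}$. Then $G_P\le C_PN\av{N_{\max}}$, where $C_P$ depends only on $P$.

Suppose that $\av{N_{\max}}=o(N)$ along a subsequence. Eq.~(\ref{VP}) and dominated convergence then give $\alpha\av V\ge-o(N)$, contradicting Eq.~(\ref{neg}). So $\av{N_{\max}}\ge cN$ for all large $N$.

Finally, take $1/s$ to be an integer, and let $n_Q$ count all particles in the small cube $Q$. The operators $n_Q$ and $n_Q^0$ commute. The Poincar\'e inequality gives $\sum_Q(n_Q-n_Q^0)\le Cs^2K$. Therefore
\begin{equation}
\av{\max_Qn_Q^0}\ge s^3\big(\av{N_{\max}}-Cs^2\av K\big)\ge s^3(c-Cs^2)N.
\end{equation}
The coefficient of $N$ is positive for small $s$, which proves the theorem.

\begin{thebibliography}{99}
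\bibitem{dual} G. 't Hooft, Nucl. Phys. B \textbf{190}, 455 (1981); S. Mandelstam, Phys. Rep. \textbf{23}, 245 (1976).
\bibitem{LiaoS} J. Liao and E. Shuryak, Phys. Rev. C \textbf{75}, 054907 (2007).
\bibitem{DDS} A. D'Alessandro, M. D'Elia, and E. Shuryak, Phys. Rev. D \textbf{81}, 094501 (2010).
\bibitem{CS} M. Cristoforetti and E. Shuryak, Phys. Rev. D \textbf{80}, 054013 (2009).
\bibitem{RS} A. Ramamurti and E. Shuryak, arXiv:1702.07723.
\bibitem{Zhang} C. Zhang, B. Capogrosso-Sansone, M. Boninsegni, N. V. Prokof'ev, and B. V. Svistunov, arXiv:2207.12443.
\bibitem{SU} R. Seiringer and D. Ueltschi, Phys. Rev. B \textbf{80}, 014502 (2009).
\bibitem{Nam} P. T. Nam, T. T. Nguyen, I. Stuhl, and Y. Suhov, arXiv:2611.21916.
\bibitem{Dyson67} F. J. Dyson, J. Math. Phys. \textbf{8}, 1538 (1967).
\bibitem{CLY} J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. \textbf{116}, 417 (1988).
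\bibitem{LS} E. H. Lieb and J. P. Solovej, Commun. Math. Phys. \textbf{252}, 485 (2004).
\bibitem{Sol} J. P. Solovej, Commun. Math. Phys. \textbf{266}, 797 (2006).
\bibitem{FR} M. E. Fisher and D. Ruelle, J. Math. Phys. \textbf{7}, 260 (1966).
\bibitem{Feff} C. Fefferman, Rev. Mat. Iberoam. \textbf{1}, 1 (1985).
\bibitem{GS} G. M. Graf and D. Schenker, Commun. Math. Phys. \textbf{174}, 215 (1995).
\bibitem{BCK} M. Biskup, L. Chayes, and R. Koteck\'y, Europhys. Lett. \textbf{60}, 21 (2002).
\bibitem{Suto} A. S\"ut\H{o}, J. Phys. A \textbf{26}, 4689 (1993).
\bibitem{Ons} L. Onsager, J. Phys. Chem. \textbf{43}, 189 (1939).
\bibitem{Dyson57} F. J. Dyson, Phys. Rev. \textbf{106}, 20 (1957).
\bibitem{HLS} C. Hainzl, M. Lewin, and J. P. Solovej, Adv. Math. \textbf{221}, 488 (2009).
\bibitem{Toth} B. T\'oth, Lett. Math. Phys. \textbf{28}, 75 (1993).
\end{thebibliography}

\end{document}
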